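\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Birkhoff Billiards with Caustics in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger proved that in dimension at least three only quadrics have billiard caustics,
provided that the mirror and the caustic have nondegenerate second fundamental forms.
Mironov and Yin showed that without this hypothesis the conclusion fails:
every cone has a family of spherical caustics.
Which other billiards have caustics?

We answer this question in every dimension $n\geq 3$, in Euclidean, spherical and hyperbolic space.
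No convexity or nondegeneracy is assumed, and the caustic may have any dimension.
Near a generic ray the mirror and the caustic belong to one of six explicit families.
In particular, hyperplanes and cones are the only exceptions to Berger's theorem with a nondegenerate caustic.
We also determine the walls of billiards that are integrable in the sense of a foliation by caustics.
In $\R^3$ they are quadrics, cones and cylinders.
Finally, a closed analytic hypersurface of positive curvature with a germ of a caustic of any kind
is an ellipsoid or a hypersurface of revolution.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

In a Birkhoff billiard a point travels along straight lines inside a domain of $\R^n$
and bounces off the boundary by the law of geometric optics.
A {\it caustic} is a submanifold whose tangent lines are reflected to its tangent lines.
In the plane, the Birkhoff--Poritsky conjecture \cite{Por} asserts that ellipses are the only ovals
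with a collar foliated by caustics.
After partial results such as \cite{KS} and \cite{BM}, a proof for smooth ovals of positive curvature
was given in the recent preprint \cite{OAI}.
Individual planar caustics, on the other hand, are abundant \cite{Laz}.

For $n\geq 3$ even one caustic is a strong restriction.
Let $S,U,V$ be pieces of hypersurfaces with nondegenerate second fundamental forms,
and suppose that the lines tangent to $U$ are reflected by $S$ to lines tangent to $V$.
Berger \cite{Ber} proved that $S$ is then a piece of a quadric, and that $U,V$ lie in one confocal quadric.
Gruber \cite{Gru} obtained a global version for convex bodies.
Glutsyuk \cite{Gl1} extended Berger's theorem to spaces of constant curvature,
and Fierobe \cite{Fie} extended it to pseudo-Euclidean spaces.
These local theorems all assume nondegeneracy.

Mironov and Yin \cite{MY} showed that this assumption hides an infinite-dimensional family of examples.
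For an arbitrary cone, all spheres centered at the vertex are caustics.
This was the starting point of their proof that billiards in convex cones are integrable \cite{MY,MY2}.
Our aim is to find all mirrors that have a caustic.

Throughout the paper $n\geq 3$ and all manifolds are $C^\infty$.
A {\it mirror} is an arbitrary hypersurface $S$.
Let $U$ be a submanifold with $0\leq\dim U\leq n-1$.
A hyperplane is {\it tangent} to $U$ at $y$ if it passes through $y$ and contains $T_yU$.
An oriented line through $y$ {\it touches} $U$ at $y$ in the following two cases:
\begin{itemize}
\item $U$ is a hypersurface, and the line is tangent to $U$ in a direction of nonzero normal curvature;
\item $\operatorname{codim}U\geq 2$, and the direction of the line does not lie in $T_yU$.
\end{itemize}
The second case includes the lines through a focus or a focal conic.
The nearby lines that touch $U$ near $y$ form a submanifold $L(U)$ of the space of oriented lines.
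The point of touching is a smooth function on $L(U)$.

Suppose that a line $l_0$ meets $S$ transversally at $x_0$ and touches $U$ at $y_0\neq x_0$,
and that the reflected line $l_0'$ touches $V$ at $y_0'\neq x_0$.
We call $(U,V)$ a {\it caustic pair for $S$ along $l_0$} if the reflection maps a neighborhood of $l_0$
in $L(U)$ onto a neighborhood of $l_0'$ in $L(V)$.
The lines of the first neighborhood are called {\it rays}.
For an ordinary caustic, $U$ and $V$ are two pieces of the same submanifold.

Let $Z\subset\R^n$ be an affine subspace of codimension $m$, where $2\leq m\leq n$.
A submanifold is a {\it cone with vertex $Z$} if all its tangent hyperplanes contain $Z$.
It is a submanifold {\it of revolution about $Z$} if it is tangent to all infinitesimal rotations
that fix $Z$ pointwise.
We allow $Z$ to lie at infinity.
In that case $\R^n=F\oplus F^\perp$ with $\dim F=m-1$,
cones become cylinders with generators parallel to $F^\perp$,
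and submanifolds of revolution become cylinders with generators parallel to $F$.

The central result of the paper is the following classification.

\begin{theorem}\label{t:main}
Let $(U,V)$ be a caustic pair for $S$.
Near each ray from an open dense set of rays, one of the following holds.
\begin{itemize}
\item[1)] $S$ is a hyperplane, and $V$ is the mirror image of $U$.
\item[2)] $S$ is a quadric whose second fundamental form has rank at least two.
The submanifolds $U,V$ are pieces of one confocal quadric, which may be a focal one.
\item[3)] $S$ is a cone with vertex $Z$, $\operatorname{codim}Z\geq 3$.
The submanifold $U$ is of revolution about $Z$, and $V$ is its mirror image in a tangent hyperplane of $S$.
\item[4)] $S$ is of revolution about $Z$, $\operatorname{codim}Z\geq 3$,
and $U,V$ are pieces of one cone with vertex $Z$.
\item[5)] $S$ meets a one-parameter family of hyperplanes orthogonally,
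and $U,V$ are pieces of the envelope of this family.
\item[6)] $S$ is developable, that is, its second fundamental form has rank one.
The submanifold $U$ is the envelope of a one-parameter family of hyperplanes, one through each generator of $S$.
The submanifold $V$ is the envelope of their mirror images in the corresponding tangent hyperplanes of $S$.
\end{itemize}
Conversely, each of these six constructions gives caustic pairs.
\end{theorem}

The mirrors in 5) are the classical Monge hypersurfaces (see \cite{BG} for $n=3$).
They are obtained by moving an arbitrary hypersurface of one hyperplane
along the orthogonal trajectories of the family.
A tube around a closed curve is an example.
In 3), 4) and 6) the cone, the hypersurface of revolution and the developable are arbitrary.

If we keep Berger's hypothesis on the caustic and drop the one on the mirror,
then cones are the only new curved examples.

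\begin{theorem}\label{t:berger}
Let $S$ be connected. Suppose that through every point of $S$ there passes a line along which $S$ has
a caustic pair of hypersurfaces with nondegenerate second fundamental forms.
Then either $S$ lies in a nondegenerate quadric,
or an open dense subset of $S$ consists of pieces of hyperplanes and of cones with finite vertex.
If $S$ is analytic, it lies in a single quadric, hyperplane or cone.
\end{theorem}

For $n=3$ the vertex is a point and the caustics in 3) are spheres. This is exactly the example of \cite{MY}.

Next we consider integrability in the sense of Birkhoff and Poritsky.
Let $\mathcal O$ be an open set of lines, each of which meets two mirrors $S_1,S_2$
transversally at two distinct points.
One may think of two pieces of the boundary of one table.
We say that $\mathcal O$ is {\it foliated by caustics} if the following two conditions hold.
First, $\mathcal O$ has a smooth foliation of codimension one by open pieces of manifolds $L(U_s)$,
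and the tangent hyperplane of $U_s$ containing a line depends smoothly on that line.
Second, along every line of the leaf, $U_s$ is the first member of a caustic pair for $S_1$
and of a caustic pair for $S_2$.

\begin{theorem}\label{t:foliation}
Suppose that $\mathcal O$ is foliated by caustics and that $S_2$ contains no open piece of a hyperplane.
Then an open dense subset of the part of $S_1$ met by $\mathcal O$ consists of pieces of hyperplanes, quadrics,
cones and hypersurfaces of revolution, with $\operatorname{codim}Z\geq 3$ in the last two cases.
For $n=3$ these are pieces of planes, quadrics, cones and cylinders.
\end{theorem}

The last theorem is global. The caustic in it may be degenerate and arbitrarily small.

\begin{theorem}\label{t:closed}
Let $S\subset\R^n$ be a closed connected real analytic hypersurface with definite second fundamental form.
If $S$ has a caustic pair along at least one line, then $S$ is an ellipsoid
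or a hypersurface of revolution about an affine subspace of codimension at least two.
\end{theorem}

\begin{remark}\label{r:forms}
Theorems \ref{t:main}--\ref{t:foliation} are proved simultaneously for $\R^n$, the sphere and hyperbolic space,
with cones, revolution and confocality as defined in Section 2.1.
The word ``finite'' in Theorem \ref{t:berger} concerns $\R^n$ only.
On the sphere, distinct points are also required to be non-antipodal,
and mirror images are taken up to the antipodal map.
\end{remark}

\begin{remark}
Cylindrical caustics of cylinders and conical caustics of cones in $\R^3$
are the same as caustics of billiards in the plane and on the two-sphere.
Our results do not settle the Birkhoff conjecture on the two-sphere.
Nor do they cover first integrals whose level sets are not of the form $L(U)$.
\end{remark}

The method is to replace the rays by the hyperplanes tangent to the caustic.
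The classification is then governed by the position of these hyperplanes
relative to the normal of $S$ and to the kernel of its second fundamental form.
We do not use Berger's theorem, but in case 2) we follow his idea
of first showing that the cone of rays at a point of the mirror is quadratic.

Section 2 contains the reflection law for hyperplanes.
Theorems \ref{t:main} and \ref{t:berger} are established in Section 3,
and Theorems \ref{t:foliation} and \ref{t:closed} in Section 4.

\section{Caustics and Tangent Hyperplanes}

\subsection{The space of hyperplanes}

Let $W=\R^{n+1}$. For $\kappa=0,1,-1$ let $\X\subset W$ be, respectively,
the hyperplane $x^{n+1}=1$, the unit sphere, or the hyperboloid model of hyperbolic space.
Lines of $\X$ are its sections by two-dimensional subspaces. On $W^*$ put
$$
Q(\xi,\zeta)=\xi_1\zeta_1+\dots+\xi_n\zeta_n+\kappa\,\xi_{n+1}\zeta_{n+1},
$$
and define $\xi^\sharp\in W$ by $\zeta(\xi^\sharp)=Q(\xi,\zeta)$.
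If $\xi$ and $\zeta$ vanish at $x\in\X$, then $\xi^\sharp,\zeta^\sharp\in T_x\X$ are their gradients at $x$,
and $Q(\xi,\zeta)$ is the scalar product of these gradients.
Cooriented hyperplanes are the points of
$$
H=\{\xi\in W^*\mid Q(\xi,\xi)=1\}.
$$
For a submanifold $A\subset H$ we write $\hT_\xi A=\R\xi\oplus T_\xi A$.

For $\alpha,\beta\in W^*$ define an operator on $W^*$ by
$$
(\alpha\wedge\beta)\,\xi=Q(\alpha,\xi)\beta-Q(\beta,\xi)\alpha .
$$
Its transpose is the Killing field
\begin{equation}\label{e:killing}
x\mapsto\beta(x)\alpha^\sharp-\alpha(x)\beta^\sharp .
\end{equation}
For a subspace $E\subset W^*$ let $\g_E$ be the span of the operators $\alpha\wedge\beta$ with $\alpha,\beta\in E$.
A submanifold of $\X$ is an {\it $E$-cone} if its tangent hyperplanes lie in $E$.
It is {\it $E$-rotational} if the Killing fields of $\g_E$ are tangent to it.
The latter forces $E\neq W^*$, because $\g_{W^*}$ acts transitively.

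In $\R^n$ these are the notions of the Introduction, with $m=\dim E$.
If $E$ does not contain the constant function, then $Z$ is the common zero set of $E$.
Otherwise $Z$ lies at infinity and $F=E^\sharp$.

Let $G$ be a nondegenerate symmetric form on $E$.
The hyperplanes $\xi\in E$ with $G(\xi,\xi)=0$ envelop a quadric,
which is a cone or a cylinder if $E\neq W^*$.
The {\it confocal} quadrics are the envelopes of the sets $\{\xi\in E\mid G(\xi,\xi)=\mu Q(\xi,\xi)\}$.
The values of $\mu$ for which $G-\mu Q$ is degenerate give the focal quadrics.

Let $\eta=\eta(x)\in H$ be the tangent hyperplane of the mirror at $x$.
Then $N=\eta^\sharp$ is the unit normal, and the reflection at $x$ acts on hyperplanes by
$$
R_x\xi=\xi-2Q(\xi,\eta)\eta .
$$
Each $d\eta(w)$, $w\in T_xS$, vanishes at $x$ and is $Q$-orthogonal to $\eta$.
We take
$$
h(w,w')=d\eta(w)(w')=\langle dN(w),w'\rangle
$$
as the second fundamental form. Let $K=\ker d\eta$ be its kernel and $r$ its rank.
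Where $r$ is constant, the local image $M=\eta(S)$ is an $r$-dimensional manifold.
By the symmetry of $h$ and a count of dimensions,
\begin{equation}\label{e:TM}
\hT_\eta M=\{\zeta\in W^*\mid \zeta(x)=0,\ \zeta|_K=0\}.
\end{equation}
In local coordinates $\eta_{ij}(x)=-h_{ij}$, where the indices on $\eta$ denote derivatives.
Hence for $r\geq 1$ every open piece of $M$ spans a subspace of dimension at least $r+2$.

\subsection{The reflection law for hyperplanes}

Let $\Lambda_U$ be the $(n-1)$-dimensional manifold of pairs $(y,\xi)$
such that $\xi\in H$ is tangent to $U$ at $y$.

\begin{lemma}\label{l:touch}
Let $l$ touch $U$ at $y$, and let $x\in l$, $x\neq\pm y$.
\begin{itemize}
\item[1)] The subspace $\Pi=\spn(x,y)+T_yU$ is determined by the germ at $l$
of the family of lines of $L(U)$ through $x$.
\item[2)] If $\xi\in H$ vanishes on $\Pi$, then the function $(z,\zeta)\mapsto\zeta(x)$ on $\Lambda_U$
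has nonzero differential at $(y,\xi)$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}
Let $v$ be the direction of $l$ at $y$.
Suppose first that $U$ is a hypersurface, with tangent hyperplanes $\xi_z$.
The derivative of $z\mapsto\xi_z(x)$ along $v$ is a nonzero multiple of the normal curvature, which gives 2).
The zero set $Y\subset U$ of this function satisfies $T_yY\oplus\R v=T_yU$.

If $\operatorname{codim}U\geq2$, put $Y=U$.
Some $\zeta\in W^*$ vanishes on $y$ and $T_yU$, but not at $x$.
Varying $\xi$ in the direction $\zeta-Q(\zeta,\xi)\xi$ with $y$ fixed gives 2).

In both cases the lines of $L(U)$ through $x$ are the lines $xz$ with $z\in Y$, and $v\notin T_yY$.
So near $y$ the planes $\spn(x,z)$ sweep out a submanifold of $W$
with tangent space $\spn(x,y)+T_yY=\Pi$.

This proves Lemma \ref{l:touch}.

\vspace*{1em}

Now let $(U,V)$ be a caustic pair. Let $\mathcal I_U$ be the set of triples $(x,y,\xi)\in S\times\Lambda_U$
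with $\xi(x)=0$ and $(x,y)$ near $(x_0,y_0)$.
It is a bundle over the set of rays, whose fiber consists of the hyperplanes vanishing on $\Pi$.
Transversality means that $\eta(y)\neq0$. Thus $\xi\neq\pm\eta$ and $\xi|_{T_xS}\neq0$.
Together with part 2) of Lemma \ref{l:touch}, this shows that
both projections $\mathcal I_U\to S$ and $\mathcal I_U\to\Lambda_U$ are submersions.

\begin{lemma}\label{l:law}
Let $y'$ be the point where the reflection of the ray $xy$ touches $V$.
Then $(x,y,\xi)\mapsto(x,y',R_x\xi)$ is a local diffeomorphism from $\mathcal I_U$ to $\mathcal I_V$.
\end{lemma}

\noindent\textbf{Proof.}
On the lines through $x$ the billiard reflection is the isometric reflection in the hyperplane $\eta(x)$.
It takes the germ of the family of lines of $L(U)$ through $x$ onto the corresponding germ for $V$.
By Lemma \ref{l:touch} it takes $\Pi$ onto $\spn(x,y')+T_{y'}V$.
Hence $R_x\xi$ is tangent to $V$ at $y'$ and vanishes at $x$.
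The map is smooth, and its inverse is given by the same construction.

This proves Lemma \ref{l:law}.

\vspace*{1em}

Put $c=Q(\xi,\eta(x))$. We call a point of $\mathcal I_U$ {\it regular} if it has a neighborhood
with two properties. First, the maps $S\to H$, $\Lambda_U\to H$, $\Lambda_V\to H$ have constant ranks $r,a,b$
at the corresponding points. Second, one of the following holds throughout the neighborhood:
$$
\text{(I)}\ \ c=0;\qquad
\text{(II)}\ \ c\neq0,\ \ \xi|_K\neq0;\qquad
\text{(III)}\ \ c\neq0,\ \ \xi|_K=0 .
$$
Ranks are lower semicontinuous and the projections are open, so regular points form an open dense set.

Fix a regular point $(x_0,y_0,\xi_0)$. From now on we shrink neighborhoods when necessary.
Let $A,B\subset H$ be the local images of $\Lambda_U,\Lambda_V$. They have dimensions $a,b$.
Differentiating $\xi(y)=0$ on $\Lambda_U$ shows that $\hT_\xi A$ vanishes at $y$.
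By a count of dimensions, $\Lambda_U$ is an open subset of the manifold
\begin{equation}\label{e:envelope}
\{(z,\xi)\in\X\times A\mid \hT_\xi A\text{ vanishes at }z\}.
\end{equation}
In other words, $U$ is a piece of the envelope of $A$. Define
$$
\Gamma=\{(x,\xi)\in S\times A\mid\xi(x)=0\},\qquad A_x=\{\xi\in A\mid\xi(x)=0\},
$$
and define $\Gamma'$, $B_x$ in the same way from $B$.
The projections of $\Gamma$ and $\Gamma'$ to their factors are submersions.
In particular $a\geq1$, and we may take $A_x$ connected, of dimension $a-1$.
By Lemma \ref{l:law},
\begin{equation}\label{e:law}
(x,\xi)\mapsto(x,R_x\xi)\quad\text{is a local diffeomorphism from }\Gamma\text{ to }\Gamma'.
\end{equation}
Since $\eta(y)\neq0$, we also have
\begin{equation}\label{e:transversal}
\eta(x)\notin\hT_\xi A\qquad\text{for }(x,\xi)\in\Gamma .
\end{equation}

\section{Classification of Mirrors with Caustics}

We treat the alternatives (I), (II), (III) in turn.

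\subsection{Hyperplanes orthogonal to the mirror}

The next lemma does not refer to a caustic. We will use it again in Section 4.

\begin{lemma}\label{l:orth}
Let $A\subset H$ be a submanifold such that $Q(\xi,\eta(x))=0$ whenever $\xi\in A$, $x\in S$ and $\xi(x)=0$.
Let $(x_0,\xi_0)$ be one such pair.
\begin{itemize}
\item[1)] For each such pair, $\xi^\sharp$ is a principal direction of $S$ at $x$.
\item[2)] Suppose that near $x_0$ there are two independent smooth principal vector fields $\nu_1,\nu_2$
with the same principal curvature, and that $\nu_1(x_0)=\xi_0^\sharp$.
Then, after shrinking $S$ and $A$, the mirror is $E$-rotational for $E=\spn A$.
\item[3)] The hypothesis of 2) holds if $\dim A\geq2$ and $T_{\xi_0}A$ does not vanish at $x_0$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}
1) The vector $\nu=\xi^\sharp$ is tangent to $S$.
Differentiate $Q(\xi,\eta)=0$ along $S\cap\{\xi=0\}$.
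We get $h(\nu,w)=0$ for all $w\in T_xS$ orthogonal to $\nu$, so $\nu$ is principal.

2) Let $dN(\nu_i)=\lambda\nu_i$. The Codazzi equation gives
$$
d\lambda(\nu_1)\,\nu_2-d\lambda(\nu_2)\,\nu_1=(dN-\lambda)[\nu_1,\nu_2].
$$
The left side lies in the $\lambda$-eigenspace of $dN$, and the right side is orthogonal to it.
Hence $d\lambda(\nu_1)=0$. It follows that the vector
$$
\varphi(x)=N(x)-\lambda(x)\,x\in W
$$
is constant along the integral curves of $\nu_1$.

Take any $(x,\xi)\in S\times A$ near $(x_0,\xi_0)$.
Since $\xi_0(\nu_1(x_0))=1$, the integral curve through $x$ meets the hyperplane $\xi$ at a nearby point $x_1$.
Therefore
$$
\xi(\varphi(x))=\xi(\varphi(x_1))=Q(\xi,\eta(x_1))=0 .
$$
By linearity, $Q(\alpha,\eta(x))=\lambda(x)\alpha(x)$ for all $\alpha\in E$.
So $\eta(x)$ vanishes on the field (\ref{e:killing}) for all $\alpha,\beta\in E$.

3) The sets $A_x$ form a smooth family of connected manifolds of positive dimension.
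The principal curvature in the direction $\xi^\sharp$ is continuous on $A_x$ and takes finitely many values,
so it is constant.
Choose two distinct nearby smooth sections $\xi_1(x),\xi_2(x)\in A_x$ with $\xi_1(x_0)=\xi_0$,
and put $\nu_i=\xi_i^\sharp$.

This proves Lemma \ref{l:orth}.

\subsection{Cones}

\begin{lemma}\label{l:cone}
In case (II), $V$ is the mirror image of $U$ in the hyperplane $\eta_0=\eta(x_0)$.
If $r\geq1$, then $a\geq2$, and there is a subspace $E$ with $3\leq\dim E\leq n$
such that $S$ is an $E$-cone and $U$ is $E$-rotational.
\end{lemma}

\noindent\textbf{Proof.}
The tangent space of $\Gamma$ is given by $\delta\xi(x)+\xi(\delta x)=0$.
Since $\xi|_K\neq0$, any pair $(\delta x,\delta\xi)$ can be made to satisfy this equation
by adding a vector of $K$ to $\delta x$. This does not change $d\eta(\delta x)$.
Hence $\Gamma\to M\times A$ is a submersion.

Write $R_\eta$ for $R_x$. By (\ref{e:law}), $R_\eta\xi\in B$ for {\it all} $(\eta,\xi)$ in a neighborhood
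$M^\circ\times A^\circ$ of $(\eta_0,\xi_0)$.
The same holds with $A$ and $B$ exchanged, because $R_x\xi$ and $\xi$ agree on $K$.
So $a=b$, and $R_\eta A^\circ$ is open in $B$.
By (\ref{e:envelope}), both $V$ and the mirror image of $U$ in $\eta_0$ are pieces of the envelope of $B$.
Their base points coincide up to sign, since $\hT_{R_{\eta_0}\xi_0}B$ vanishes at both
but not on the whole reflected line. This gives the first assertion.

Let $\g$ be the Lie algebra of all linear vector fields on $W^*$ tangent to $A^\circ$.
Differentiating the relation $R_\eta\xi\in B$ in $\eta$, we find that the form $R_\eta\,dR_\eta$ takes values in $\g$.
The map $g(\eta)=R_{\eta_0}R_\eta$ satisfies $g(\eta_0)=1$ and $g^{-1}dg=R_\eta\,dR_\eta$.
It is therefore a smooth map into the connected Lie subgroup with algebra $\g$.
Thus $\log g(\eta)\in\g$ for $\eta$ near $\eta_0$.

Put $D=\eta_0\wedge\eta$ and $\cos\phi=Q(\eta_0,\eta)$, where $\phi$ is small and real or imaginary.
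A direct computation gives $D^3=-\sin^2\phi\cdot D$ and
\begin{equation}\label{e:exp}
R_{\eta_0}R_\eta=1-2\cos\phi\cdot D+2D^2=\exp\Big(-\frac{2\phi}{\sin\phi}\,D\Big),
\end{equation}
where the fraction is read as $2$ at $\phi=0$.
So $\eta_0\wedge\eta\in\g$ for all $\eta$ in a neighborhood of $\eta_0$ in $M$.

Let $E$ be the span of this neighborhood.
Then $S$ is an $E$-cone near $x_0$, and $\eta_0\wedge E\subset\g$.
For $\alpha,\beta\in E$ orthogonal to $\eta_0$ we have
$$
[\eta_0\wedge\alpha,\ \eta_0\wedge\beta]=\alpha\wedge\beta .
$$
Hence $\g_E\subset\g$. The corresponding isometries locally preserve $A$,
and so they locally preserve its envelope (\ref{e:envelope}).
Thus $U$ is $E$-rotational and $E\neq W^*$.

If $r\geq1$, then $\dim E\geq3$.
The vectors $(\eta_0\wedge\beta)\xi_0=c\beta-Q(\beta,\xi_0)\eta_0$,
for $\beta\in E$ orthogonal to $\eta_0$, are tangent to $A$.
Since $c\neq0$, they span a space of dimension $\dim E-1\geq2$.

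This proves Lemma \ref{l:cone}.

\subsection{Quadrics and developable hypersurfaces}

In this subsection we assume (III).
Choose an $r$-dimensional submanifold $\Sigma\subset S$ through $x_0$ transversal to $K$,
with coordinates $u^1,\dots,u^r$.
Then $\eta(u)$ parametrizes $M$, and $h$ is nondegenerate on $\Sigma$.
We sum over repeated indices.
By (\ref{e:TM}), for $x\in\Sigma$ and $\xi\in A_x$ there is a unique $e\in T_x\Sigma$ such that
\begin{equation}\label{e:xi}
\xi=c\eta+e^i\eta_i,\qquad \xi':=R_x\xi=-c\eta+e^i\eta_i .
\end{equation}
Here $e\neq0$, so $r\geq1$.
For $w\in T_x\Sigma$ we have $\xi(w)=\xi'(w)=h(e,w)$.

This has two consequences.
The parts of $\Gamma$ and $\Gamma'$ lying over $\Sigma$ still project submersively to $A$ and $B$.
Also, if $h(e,w)=0$, we can move $x$ in $\Sigma$ with velocity $w$
and stay in $\Gamma$ with $\xi$ fixed, or stay in $\Gamma'$ with $\xi'$ fixed.

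\begin{lemma}\label{l:section}
We have $a=r$. As $\xi$ runs over $A_x$, the positive multiples of $e$ fill an open cone in $T_x\Sigma$.
Moreover,
\begin{equation}\label{e:rho}
h(e,e)=\rho(x),
\end{equation}
where $\rho$ is a smooth nowhere vanishing function on $\Sigma$.
\end{lemma}

\noindent\textbf{Proof.}
The space $\hT_\xi A_x$ has dimension $a$ and lies in $\hT_\eta M$.
By (\ref{e:transversal}) it injects into $\hT_\eta M/\R\eta\cong T_x\Sigma$. Thus $a\leq r$.

Let $h(e,w)=0$, and move $x$ with velocity $w$, keeping $\xi'$ fixed.
By (\ref{e:law}), $\xi=\xi'-2Q(\xi',\eta)\eta$ stays in $A$. Half of its velocity is
\begin{equation}\label{e:tangent}
c\,d\eta(w)-Q\big(d\eta(e),d\eta(w)\big)\,\eta\ \in\ T_\xi A .
\end{equation}
These vectors vanish at $x$, so they are tangent to $A_x$.
Since $c\neq0$, they form a space of dimension $r-1$. Hence $a=r$.
The injection above is then an isomorphism, which gives the open cone.

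The vectors (\ref{e:tangent}) now exhaust $T_\xi A_x$.
Along such a vector $\delta e=cw$, so $h(e,\delta e)=0$.
Therefore $h(e,e)$ is constant on $A_x$, and it is clearly smooth in $x$.

Suppose that $h(e,e)=0$. Then we may put $w=e$ in (\ref{e:tangent}).
Subtracting $c\xi$ gives $-Q(\xi,\xi)\eta=-\eta\in\hT_\xi A$, contrary to (\ref{e:transversal}).

This proves Lemma \ref{l:section}.

\vspace*{1em}

We need a form of Segre's classical reduction of codimension (cf.\ \cite{AG}).

\begin{lemma}\label{l:segre}
Let $P,Y$ be vector-valued functions on a connected domain in $\R^r$, $r\geq2$,
such that $P,P_1,\dots,P_r,Y$ are independent.
Suppose that $P_{ij}\equiv h_{ij}Y$ modulo $P,P_1,\dots,P_r$, with $\det(h_{ij})\neq0$.
Then $\spn(P,P_1,\dots,P_r,Y)$ is constant.
\end{lemma}

\noindent\textbf{Proof.}
Modulo this span, $h_{ij}Y_k\equiv P_{ijk}\equiv h_{ik}Y_j$.
Contracting with the inverse matrix $h^{ij}$ gives $(r-1)Y_k\equiv0$.
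So the span contains the derivatives of all its generators.

This proves Lemma \ref{l:segre}.

\begin{lemma}\label{l:span}
If $r\geq2$, then $M$, $A$ and $B$ lie in a subspace $E\subset W^*$ of dimension $r+2$.
At every point, $E$ is spanned by $\eta,\eta_i,\eta_{ij}$.
\end{lemma}

\noindent\textbf{Proof.}
Let $h(e,w)=0$, and move $x$ with velocity $w$, keeping $\xi$ fixed.
Differentiating (\ref{e:xi}) gives $e^iw^j\eta_{ij}\in\hT_\eta M$.

Let $z\in W$ annihilate $\hT_\eta M$, and put $k_{ij}=\eta_{ij}(z)$.
Then $k(e,w)=0$ whenever $h(e,w)=0$, so $e$ is an eigenvector of $h^{-1}k$.
This holds for an open cone of vectors $e$. Hence $k$ is a multiple of $h$.
As $z$ is arbitrary,
\begin{equation}\label{e:zeta}
\eta_{ij}\equiv h_{ij}\zeta\pmod{\hT_\eta M},\qquad \zeta=\tfrac1r\,h^{ij}\eta_{ij}.
\end{equation}
We have $\zeta(x)=-1$, so $\zeta\notin\hT_\eta M$.
By Lemma \ref{l:segre}, the space $E=\hT_\eta M\oplus\R\zeta$ is constant.
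It contains $A$ and $B$ by (\ref{e:xi}).

This proves Lemma \ref{l:span}.

\vspace*{1em}

In the next proof we show that a cubic form of $M$ vanishes.
That this characterizes quadrics is the Maschke--Pick--Berwald theorem (see \cite{NS}).
We give a direct argument, which identifies the caustic at the same time.

\begin{lemma}\label{l:quadric}
If $r\geq2$, there is a nondegenerate symmetric form $G$ on $E$ such that
$$
G(\eta,\eta)=0\ \text{ on }M,\qquad G(\xi,\xi)=Q(\xi,\xi)\ \text{ on }A\cup B .
$$
\end{lemma}

\noindent\textbf{Proof.}
Define $\theta(u)\in E^*$ by $\theta(\alpha)=\alpha(x)/\rho(x)$.
From $\theta(\eta)=\theta(\eta_i)=0$ we obtain
\begin{equation}\label{e:pairings}
\theta_i(\eta)=0,\qquad \theta_i(\eta_j)=-\theta(\eta_{ij})=-\theta_{ij}(\eta)=h_{ij}/\rho .
\end{equation}
Give $E\oplus E^*$ the symplectic form
$\omega\big((\alpha,\sigma),(\beta,\tau)\big)=\sigma(\beta)-\tau(\alpha)$, and put $P=(\eta,\theta)$.
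By (\ref{e:pairings}), the space $T=\spn(P,P_1,\dots,P_r)$ is isotropic, and $\omega(P_{ij},P)=0$.
Hence the tensor
$$
C_{ijk}=\omega(P_{ij},P_k)=-\omega(P_{ijk},P)
$$
is totally symmetric.

We claim that $C=0$. With $c,e$ as in (\ref{e:xi}), write
$$
\Xi=cP+e^iP_i=(\xi,\Theta).
$$
By (\ref{e:rho}) and (\ref{e:pairings}), $\Theta(\xi)=1$ identically.
Let $h(e,w)=0$, and move $x$ with velocity $w$, keeping $\xi$ fixed.
Then $\dot\Xi=(0,\dot\Theta)$ and $\omega(\dot\Xi,\Xi)=\dot\Theta(\xi)=0$.
On the other hand, $\dot\Xi\equiv e^iw^jP_{ij}$ modulo $T$. Therefore
$$
C(e,e,w)=0\qquad\text{whenever }h(e,w)=0 .
$$
So on an open cone the cubic $C(e,e,e)$ is locally constant on the level sets of $h(e,e)$.
By homogeneity, $C(e,e,e)^2=k\,h(e,e)^3$ with a constant $k$, and this is an identity of polynomials.
If $k\neq0$, unique factorization makes $h(e,e)$ a multiple of the square of a linear form.
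This is impossible for $r\geq2$. Thus $C=0$.

Differentiating $\omega(P_{ij},P_k)=0$ gives $\omega(P_{ij},P_{kl})=-\omega(P_{ijl},P_k)$.
This expression is symmetric in $i,j,l$ and in $k,l$, hence in all four indices.
It also changes sign when the pairs $ij$ and $kl$ are exchanged. So it vanishes, and
$$
\mathcal L(u)=\spn(P,P_i,P_{ij})
$$
is isotropic. By Lemma \ref{l:span}, $\mathcal L(u)$ projects onto $E$.
It is therefore Lagrangian, and it is the graph of a symmetric map $G(u):E\to E^*$.

Since the projection $\mathcal L(u)\to E$ is an isomorphism, (\ref{e:zeta}) lifts to
$P_{ij}\equiv h_{ij}Y$ modulo $T$, with $Y=\frac1r h^{ij}P_{ij}$.
By Lemma \ref{l:segre}, $\mathcal L$ and $G$ are constant.

Now $G(\eta,\eta)=\theta(\eta)=0$ and $G(\xi,\xi)=\Theta(\xi)=1=Q(\xi,\xi)$.
Replacing $c$ by $-c$ gives the same equation for $\xi'$.
Finally,
$$
G(\eta,\eta)=G(\eta,\eta_i)=0,\qquad G(\eta,\zeta)=-1/\rho,\qquad G(\eta_i,\eta_j)=h_{ij}/\rho,
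$$
so the matrix of $G$ in the basis $\eta,\eta_1,\dots,\eta_r,\zeta$ is nonsingular.

This proves Lemma \ref{l:quadric}.

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:berger}}

The regular points of $\mathcal I_U$ project onto an open dense set of rays. Consider one of them.

In case (I) we have $R_x\xi=\xi$ on $\Gamma$, so $B=A$.
If $a=1$, we are in case 5).
If $a\geq2$, then by Lemma \ref{l:orth} the mirror is $E$-rotational for $E=\spn A$.
Here $\dim E\geq3$ and the envelope of $A$ is an $E$-cone. This is case 4).

In case (II), Lemma \ref{l:cone} gives case 1) if $r=0$ and case 3) if $r\geq1$.

In case (III) with $r\geq2$, Lemma \ref{l:quadric} gives case 2).
If $r=1$, then $a=1$ by Lemma \ref{l:section}.
So $A_x$ consists of one hyperplane, and it contains the generator through $x$ because $\xi|_K=0$.
With (\ref{e:law}) this is case 6).

For the converse, we first check that each construction satisfies (\ref{e:law}).
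This is immediate in 1), 5) and 6).
In 2), for $\xi\in E$ the equation $\xi(x)=0$ means $G(\xi,\eta)=0$.
Since $G(\eta,\eta)=0$, the reflection preserves $G(\xi,\xi)$.
In 3), formula (\ref{e:exp}) shows that $R_{\eta_0}R_\eta$ locally preserves $A$.
In 4), let $\xi\in A_x$ and take $\beta\in T_\xi A\subset E$ with $\beta(x)\neq0$.
The Killing field of $\xi\wedge\beta$ equals $\beta(x)\xi^\sharp$ at $x$ and is tangent to $S$.
Hence $R_x\xi=\xi$.

Now assume (\ref{e:law}). Suppose that the reflection of one ray $x_0y_0$ touches $V$
at a point $y_0'\neq\pm x_0$ with tangent hyperplane $R_{x_0}\xi_0$.
For a nearby triple $(x,y,\xi)\in\mathcal I_U$, the space $\hT_\xi A_x$ vanishes on the line $xy$.
So $\hT_{\xi'}B_x$ vanishes on the reflected line, where $\xi'=R_x\xi$.
The space $\hT_{\xi'}B$ has one more dimension and does not vanish at $x$.
It therefore vanishes at exactly one point $y'$ of the reflected line near $y_0'$.
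By (\ref{e:envelope}), $(y',\xi')\in\Lambda_V$, and the reflected line touches $V$.
The same argument applies with $U$ and $V$ exchanged, so $(U,V)$ is a caustic pair.

Theorem \ref{t:main} follows.

\vspace*{1em}

We turn to Theorem \ref{t:berger}. Here $a=b=n-1$ everywhere.

Fix $x\in S$, and suppose that $c=\xi(N)$ vanishes on an open subset of $A_x$.
Then the $(n-1)$-dimensional space $\hT_\xi A_x$ annihilates $x$, $y$ and $N$.
So $y\in\spn(x,N)$, and the ray is normal to $S$.
This cannot hold on an open subset of the $(n-2)$-dimensional family of rays through $x$.
Hence case (I) does not occur, and through every $x$ there is a ray with $c\neq0$.

If $h$ is nondegenerate at $x$, such a ray gives a regular point of type (III) with $r=n-1$.
By Lemma \ref{l:quadric}, a neighborhood of $x$ in $S$ lies in a nondegenerate quadric.
Two such quadrics with a common open piece coincide.
So each component of the open set $\{\det h\neq0\}$ lies in one quadric.
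The second fundamental form of this quadric is nondegenerate at every point,
and by continuity the component is closed in $S$. Thus it is all of $S$.

Otherwise $r<n-1=a$ everywhere, and Lemma \ref{l:section} excludes case (III).
All regular points are then of type (II), and they project onto an open dense subset of $S$.
There Lemma \ref{l:cone} applies.
In $\R^n$ the vertex is finite, because $U$ is not a cylinder.
If $S$ is analytic, the inclusion $\eta(x)\in E$, or the constancy of $\eta$, extends from an open set to all of $S$.

Theorem \ref{t:berger} follows.

\section{Integrable Tables and Closed Tables}

\subsection{Foliations by caustics}

Here we prove Theorem \ref{t:foliation}.
The points $(x_1,x_2)\in S_1\times S_2$ are local coordinates on $\mathcal O$.
The leaves have dimension $2n-3$, so $\dim U_s\geq n-2$.
Hence the tangent hyperplane $\xi=\xi(x_1,x_2)$ containing the line is unique up to sign.
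The number $a$ is the rank of $\xi$ along the leaf.

Any open subset of $\mathcal O$ contains a connected product neighborhood with the following properties.
The rank $a$ and the ranks $r_1,r_2$ of the two mirrors are constant, $r_2\geq1$,
and for each mirror one of (I), (II), (III) holds throughout.
It suffices to find a piece of $S_1$ of the required form in such a neighborhood.
Regular points are dense in each leaf, so the results of Section 3 apply.
They give the conclusion if $a\geq2$ or if $S_1$ is of type (II).
Assume therefore that $a=1$ and that $S_1$ is of type (I) or (III).

Differentiating $\xi(x_1)=\xi(x_2)=0$ gives
\begin{equation}\label{e:two}
(d\xi)(x_1)=-\xi(dx_1),\qquad (d\xi)(x_2)=-\xi(dx_2).
\end{equation}
The right sides are independent forms, so $\xi$ has rank at least two on $\mathcal O$.
It has rank one along the leaves. Hence its local image is a surface $\mathcal A\subset H$.
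By (\ref{e:two}), $T_\xi\mathcal A$ does not vanish at $x_i$.
Moreover, $(x_1,x_2)\mapsto(x_i,\xi)$ is a submersion to the hypersurface
$\{\xi(x_i)=0\}$ of $S_i\times\mathcal A$.

Consequently, if $S_i$ is of type (I), Lemma \ref{l:orth} applies to $\mathcal A$.
Then $S_i$ is $E$-rotational for $E=\spn\mathcal A$, and $3\leq\dim E\leq n$.
For $i=1$ this finishes the proof.

If $S_i$ is of type (III), then $r_i=a=1$.
Let $\eta(u)$ be the curve of its tangent hyperplanes.
By (\ref{e:xi}), $\xi$ is a combination of $\eta$ and $\eta'$. Comparing dimensions, we get
\begin{equation}\label{e:osc}
\hT_\xi\mathcal A=\spn\big(\eta(u),\eta'(u),\eta''(u)\big).
\end{equation}
This space depends only on $x_i$.

It remains to consider $S_1$ of type (III).
By (\ref{e:osc}), $S_1$ is an $E$-cone for $E=\spn\mathcal A$, and we must show that $E\neq W^*$.
The mirror $S_2$ is not of type (II), since Lemma \ref{l:cone} would give $a\geq2$.
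If it is of type (I), we have already seen that $E\neq W^*$.
If it is of type (III), then $\hT_\xi\mathcal A$ depends only on $x_1$ and also only on $x_2$.
It is therefore constant, and $\dim E=3<n+1$.

For $n=3$ we have $\dim E=3$.
An $E$-cone in $\R^3$ is then an ordinary cone or a cylinder,
and an $E$-rotational surface is a sphere or a plane.

Theorem \ref{t:foliation} follows.

\subsection{Analytic convex tables}

Here we prove Theorem \ref{t:closed}.
The hypersurface $S$ bounds a convex body, and its Gauss map $N$ is a diffeomorphism onto the unit sphere.
Since $r=n-1$, only cases 2), 4), 5) of Theorem \ref{t:main} are possible.

In case 2), by analyticity $S$ lies in a quadric, so it is an ellipsoid.
In case 4), the Killing fields of $\g_E$ are tangent to $S$ on an open set, hence everywhere.
By compactness they include no translations, so $Z$ is finite.

Consider case 5). Let $\xi_t$ be the family of hyperplanes, with unit normals $\nu(t)$.
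Each of them cuts the interior of the body.
So $S_t=S\cap\{\xi_t=0\}$ is a closed connected analytic hypersurface of $S$.
The function $\langle\nu(t),N\rangle$ vanishes on an open subset of $S_t$, hence on all of $S_t$.
Its zero set in $S$ is the preimage of a great sphere, which is a connected manifold of the same dimension.
Therefore
\begin{equation}\label{e:shadow}
S_t=\{x\in S\mid\langle\nu(t),N(x)\rangle=0\}.
\end{equation}
In particular $\nu(t)$ determines $\xi_t$.
So $\nu$ is not constant, and we may pass to an interval on which $\nu'\neq0$.
There are two possibilities.

(a) The vectors $\nu,\nu',\nu''$ are dependent on the whole interval.
Then $\nu(t)$ lies in a fixed two-dimensional plane $F$.
Choose $x_*\in S$ with $N(x_*)\perp F$.
By (\ref{e:shadow}), all the hyperplanes $\xi_t$ contain $Z=x_*+F^\perp$.
On the hyperplane $\xi_t$ the rotation field about $Z$ is parallel to $\nu(t)$.
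So it is tangent to $S$ along $S_t$.
These sections cover an open subset of $S$, and by analyticity $S$ is of revolution about $Z$.

(b) The vectors $\nu,\nu',\nu''$ are independent at some $t_0$.
Choose $N_0$ orthogonal to $\nu(t_0)$ and $\nu'(t_0)$, with $\langle N_0,\nu''(t_0)\rangle>0$.
For small $\varepsilon>0$, let $x_1\in S$ be the point whose normal is a positive multiple of $N_0-\varepsilon\nu(t_0)$.
The function $t\mapsto\langle\nu(t),N(x_1)\rangle$ has two simple zeros close to $t_0$.
They extend to smooth functions $t_1(x)\neq t_2(x)$ near $x_1$.

By (\ref{e:shadow}) and part 1) of Lemma \ref{l:orth}, the fields $\nu_i=\nu(t_i(x))$ are principal.
They are independent and not orthogonal, so they have the same principal curvature.
By part 2) of that lemma, $S$ is $E$-rotational near $x_1$, with $\dim E\geq2$.
As in case 4), analyticity and compactness show that $S$ is of revolution about an affine subspace.

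Theorem \ref{t:closed} follows.

\end{document}
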